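# A short proof of the Reiterer–Trubowitz theorem on the graded Lie algebra of general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiterer and Trubowitz constructed a graded Lie algebra $\mathcal E$ whose Maurer–Cartan equation is the vacuum Einstein equation. They showed that every Hermitian metric on a complex bundle of rank 18 yields a gauge, and with it a contraction of $\mathcal E$ onto solution spaces of symmetric hyperbolic systems. We give a short, complete proof. Their theory of filtered Clifford modules is replaced by an explicit model of $\mathcal E$ in $2\times18$ matrices, verified by one Pauli matrix identity and one dimension count. We obtain exactly their family of gauges.

## 1. Statement and background

### Definitions

The setting is that of [RT18]. Let $M$ be diffeomorphic to $\mathbb R^4$ and let $C=C^\infty(M)$. Let $W$ be the module of sections of a rank 4 vector bundle with a conformal inner product of signature $-+++$. Fix a representative $\langle\,,\rangle$ and a time orientation. Let $W_+$ be the set of everywhere future timelike sections, and put $\Lambda=\bigwedge_C W$.

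Let $\mathcal D$ be the Lie algebra of conformal derivations of $W$. An element $\delta$ is a vector field together with an $\mathbb R$-linear map $W\to W$ such that, for some $c_\delta\in C$,
$$\delta(fw)=\delta(f)w+f\delta w,\qquad \delta\langle v,w\rangle=\langle\delta v,w\rangle+\langle v,\delta w\rangle+c_\delta\langle v,w\rangle .$$
It acts on all tensors over $W$ by the Leibniz rule. On $\mathcal L=\Lambda\otimes_C\mathcal D$ define the bracket
$$[\omega\delta,\omega'\delta']=\omega\omega'[\delta,\delta']+\omega\,\delta(\omega')\,\delta'-\delta'(\omega)\,\omega'\,\delta \tag{1}$$
and the anchor $\rho:\mathcal L\to\operatorname{Der}\Lambda$, $\rho(\omega\delta)\eta=\omega\,\delta(\eta)$.

A *Weyl tensor* is an element of $\Lambda^2\otimes\mathfrak{so}(W)\subset\mathcal L^2$ that satisfies the first Bianchi identity and has zero Ricci contraction. These conditions depend only on the conformal class. Let $\mathcal I$ be the $\Lambda$-submodule generated by the Weyl tensors, and set
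$$\mathcal E=\mathcal L/\mathcal I .$$

For $x\in\mathcal E^1=\mathcal L^1$ and $f\in C$, write $x(f)=\rho(x)f\in W$. Then $x(f)=\alpha(df)$ for a unique $C$-linear map $\alpha:\Omega^1(M)\to W$. We call $x$

* *Maurer–Cartan* if $[x,x]=0$ in $\mathcal E$;
* *nondegenerate* if $\alpha$ is an isomorphism;
* *globally hyperbolic* if there is a diffeomorphism $(\xi^0,\dots,\xi^3):M\to\mathbb R^4$ such that $x(\xi^0+\sum_j n_j\xi^j)\in W_+$ for all $n\in\mathbb R^3$ with $|n|\le1$.

A *gauge* is a graded, finite free $C$-submodule $\mathcal G\subset\mathcal E$ with $C$-bilinear forms $B^k:\mathcal G^k\times\mathcal E^{k+1}\to C$ such that:

* **(G1)** For $w\in W_+$, multiplication by $w$ is injective on $\mathcal G$, and $\mathcal E=\mathcal G\oplus w\mathcal G$.
* **(G2)** The form $(u,v)\mapsto B^k(u,wv)$ on $\mathcal G^k$ is symmetric for $w\in W$ and positive definite for $w\in W_+$.
* **(G3)** $\mathcal G^{k+1}=\{y\in\mathcal E^{k+1}:B^k(\mathcal G^k,y)=0\}$.

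### The theorem

**Theorem** (Reiterer–Trubowitz).

**(A)** *$\mathcal L$ is a graded Lie algebroid over $\Lambda$, and $\mathcal I$ is an algebroid ideal supported in degrees $\ge2$. The quotient $\mathcal E$ is functorial under conformal bundle isomorphisms. Each nondegenerate Maurer–Cartan element determines a Ricci-flat Lorentzian metric up to a positive constant. This induces a bijection*
$$\frac{\{\text{nondegenerate Maurer–Cartan elements}\}}{\text{conformal bundle automorphisms}}\;\cong\;\frac{\{\text{Ricci-flat Lorentzian metrics on }M\}}{\text{diffeomorphisms and constant rescalings}} .$$

**(B)** *Every smooth Hermitian metric on $M\times\mathbb C^{18}$ yields a gauge. The ranks of $\mathcal G^0,\dots,\mathcal G^4$ are $11,33,23,5,0$.*

**(C)** *Let $(\mathcal G,B)$ be any gauge and let $x\in\mathcal E^1$ be globally hyperbolic, possibly degenerate. Put $d=[x,-]$. Then*
$$K:\ \mathcal G\hookrightarrow\mathcal E\xrightarrow{\ d\ }\mathcal E\to\mathcal E/\mathcal G$$
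*is a surjective, linear, symmetric hyperbolic operator. Restriction identifies $\ker K$ with the sections of $\mathcal G$ over $\{\xi^0=0\}$. If $x$ is Maurer–Cartan, then every degree-wise linear right inverse of $K$ yields a contraction of $(\mathcal E,d)$ onto the subcomplex $(\ker K,d)$. In particular these complexes are quasi-isomorphic.*

The constant in (A) appears in the construction of the metric in [RT18, §5], but is not displayed in the quotient there. It cannot be dropped. On a bounded open ball in Minkowski space, $g$ and $2g$ have different volumes and so are not isometric, yet they come from the same Maurer–Cartan element (see §3).

### Previous proofs

The gauges first appear in [RT11], where three hyperbolic systems are derived separately by spinor index calculations. The homological theorem is proved in spinor language in [RT14]. That proof was simplified and extended in [RT18], which is the simplest account I know. The later paper [NRT] uses the gauges of [RT18]. Nützi [N] constructs hyperbolic gauges for a related algebra adapted to Minkowski space.

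The difficult part is (B), which occupies §§6, 7 and 9 of [RT18]. The proof there has two stages.

1. It realizes $\mathcal E$ as the associated graded of a filtered Clifford module that is free as an unfiltered module. This uses an auxiliary module, rank and surjectivity calculations in the separate filtration degrees, a structure theorem for $\mathbb Z_2$-graded Clifford modules, and a semicontinuity argument.
2. It constructs suitable bilinear forms on that module. Their parametrization is checked by computer, and the proof of positivity is sketched using a 16-term sum of squares.

### What is new

The new contribution is the proof of (B) in §4. We write down a surjection from $\mathcal E$ onto an explicit module of rank 144, and observe that $\operatorname{rank}\mathcal E\le2(88-10-6)=144$. This replaces all of stage 1. In this model, stage 2 reduces to the fact that the matrix $w_0+\sum w_j\sigma_j$ is Hermitian, and positive for future timelike $w$.

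Two ideas in §4 come from [RT18]: passing from Clifford to exterior multiplication by a filtration, and taking orthogonal complements in that filtration. The proofs of (A) and (C) follow the lines of [RT14, RT18]. They use no isotypic decompositions, and they include the Jacobi identity and the moduli bijection, whose proofs are omitted in [RT18].

Apart from textbook differential geometry, we use one external result, which [RT18] also uses. It goes back to Friedrichs [F]. The form below is [B, Corollary 5.5 and Theorem 5.6] applied to Minkowski space.

> **Linear Cauchy problem.** Let $A^0,\dots,A^3,Z$ be smooth real square matrix functions on $\mathbb R^4$. Suppose that the $A^\mu$ are symmetric and that $A^0+\sum n_jA^j$ is positive definite for all $|n|\le1$. Then for all smooth $r$ and $u_0$, the problem $\sum A^\mu\partial_\mu u+Zu=r$, $u|_{\xi^0=0}=u_0$ has a unique smooth solution on $\mathbb R^4$.

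## 2. The algebra

### Jacobi identity

Let $\omega\delta$ act on $\Lambda\otimes W$ by first applying $\delta$ and then multiplying by $\omega$. This action of $\mathcal L$ is faithful: evaluate it on the elements $1\otimes w$, and note that a derivation is determined by its action on $W$.

As operators, $\delta\circ\omega'=\omega'\circ\delta+\delta(\omega')$. Hence the graded commutator of $\omega\delta$ and $\omega'\delta'$ is the right side of (1), so $\mathcal L$ is a graded Lie algebra. The same calculation on $\Lambda$ shows that the $\Lambda$-linear map $\rho$ preserves brackets. The product rule for commutators gives
$$[x,\eta y]=(\rho(x)\eta)\,y+(-1)^{|x||\eta|}\eta\,[x,y]. \tag{2}$$
These are the axioms of a graded Lie algebroid.

### Weyl tensors in a frame

Since $M$ is contractible, there is an orthonormal frame $\theta_0,\dots,\theta_3$ with $\theta_0\in W_+$. With spatial indices $1,2,3$ read cyclically, put
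$$e_j=\theta_0\theta_j,\qquad m_j=\theta_{j+1}\theta_{j+2}.$$
Identify $\Lambda^2$ with $\mathfrak{so}(W)$ by $\widehat{uv}(w)=\langle v,w\rangle u-\langle u,w\rangle v$. A conformal derivation with zero vector field is a scalar plus a skew endomorphism. So $\mathcal D$ has a $C$-basis of 11 elements: the six $\hat e_j,\hat m_j$, the identity of $W$, and four coordinate vector fields acting on frame components.

We recall the classical electric–magnetic form of a Weyl tensor. For $R\in\Lambda^2\otimes\mathfrak{so}(W)$, the Bianchi identity $R^{[\kappa\lambda\mu]\nu}=0$ says precisely that $\rho(R)=0$. As usual, it is equivalent to pair symmetry together with $R^{0123}+R^{0231}+R^{0312}=0$. Thus it says that
$$R=\sum_{j,k}\Big(a_{jk}\,e_j\hat e_k+b_{jk}(e_j\hat m_k+m_k\hat e_j)+c_{jk}\,m_j\hat m_k\Big)$$
with $a,c$ symmetric and $\operatorname{tr}b=0$. The Ricci contraction has components
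$$\mathrm{Ric}^{00}=\operatorname{tr}a,\qquad \mathrm{Ric}^{0j}=b_{j+1,j+2}-b_{j+2,j+1},\qquad \mathrm{Ric}^{jk}=\delta_{jk}\operatorname{tr}c-a_{jk}-c_{jk}.$$
Therefore the Weyl tensors are exactly the elements
$$R(a,b)=\sum_{j,k}\Big(a_{jk}(e_j\hat e_k-m_j\hat m_k)+b_{jk}(e_j\hat m_k+m_j\hat e_k)\Big) \tag{3}$$
with $a,b$ symmetric and traceless. These are the generators listed in [RT18, §4], with $S=a-ib$, so $\mathcal E$ is the same algebra as there.

### The ideal

Let $R$ be a Weyl tensor and $\delta$ one of the 11 basis elements. Then $[\delta,R]$ is again a Weyl tensor:

* a coordinate field differentiates $a$ and $b$;
* the identity multiplies $R$ by 2;
* $\mathfrak{so}(W)$ acts by infinitesimal Lorentz transformations, which preserve the Bianchi and Ricci conditions.

Since $\rho(R)=0$, the last term of (1) drops out, and
$$[\omega\delta,\eta R]=\omega\,\delta(\eta)R+\omega\eta\,[\delta,R]\in\mathcal I .$$
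So $\mathcal I$ is a Lie ideal and a $\Lambda$-submodule, and it is killed by $\rho$. That is, it is an algebroid ideal. The definition of $\mathcal E$ uses only the conformal bundle, so it is functorial.

## 3. The Einstein equations: end of the proof of (A)

Let $x$ be nondegenerate, and use $\alpha$ to identify $W$ with $\Omega^1(M)$. This puts a conformal Lorentzian structure on $M$. In coordinates,
$$x=\sum_\mu d\xi^\mu\otimes\nabla_\mu ,$$
where $\nabla_\mu\in\mathcal D$ has vector field $\partial_\mu$. So $x$ is the same thing as the isomorphism $\alpha$ together with a connection $\nabla$ on $T^*M$ that preserves this conformal structure. By (1), in $\mathcal L$,
$$\tfrac12[x,x]=R+\sum_\nu\tau^\nu\otimes\nabla_\nu ,$$
where
$$R=\tfrac12\sum_{\mu,\nu}d\xi^\mu d\xi^\nu\otimes[\nabla_\mu,\nabla_\nu],\qquad \tau^\nu=\sum_\mu d\xi^\mu\wedge\nabla_\mu d\xi^\nu .$$
Here $R$ is the curvature, and $\tau$ is the torsion up to sign. Both $R$ and all Weyl tensors annihilate functions. Hence $x$ is Maurer–Cartan if and only if $\tau=0$ and $R$ is a Weyl tensor.

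Suppose this holds. For a metric $g_0$ in the conformal class, write $\nabla g_0=\lambda\otimes g_0$. The curvature takes values in skew endomorphisms, so
$$0=[\nabla_\mu,\nabla_\nu]g_0=(\partial_\mu\lambda_\nu-\partial_\nu\lambda_\mu)g_0 .$$
Thus $\lambda=df$, and $g=e^{-f}g_0$ is parallel. It is the only parallel metric in the class, up to a positive constant. Since $\tau=0$, the connection $\nabla$ is the Levi-Civita connection of $g$. Since $R$ is a Weyl tensor, $g$ is Ricci-flat.

Conversely, the Levi-Civita connection of a Ricci-flat metric is torsion-free, and its curvature is a Weyl tensor. So nondegenerate Maurer–Cartan elements correspond bijectively to pairs $(\mathbb R_+g,\alpha)$, where $g$ is Ricci-flat and $\alpha:(\Omega^1(M),g^{-1})\to W$ is a conformal isomorphism.

Every $g$ admits such an $\alpha$, because both bundles have orthonormal frames. An automorphism $\Phi$ covering a diffeomorphism $\varphi$ acts by
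$$(\mathbb R_+g,\alpha)\mapsto(\mathbb R_+\varphi_*g,\ \Phi\,\alpha\,\varphi_*^{-1}).$$
If two pairs satisfy $\mathbb R_+g'=\mathbb R_+\varphi_*g$, then $\Phi=\alpha'\varphi_*\alpha^{-1}$ carries the first to the second. This proves (A). $\square$

## 4. The gauges: proof of (B)

This section concerns only the $\Lambda$-module structure, which has constant coefficients in the frame. Namely, $\mathcal E=C\otimes_{\mathbb R}E$, where $E$ is the quotient of $\bigwedge\mathbb R^4\otimes\mathbb R^{11}$ by the submodule generated by the elements (3) with constant $a,b$.

### The model

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. They are Hermitian and satisfy
$$\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk},\qquad\sigma_{j+1}\sigma_{j+2}=i\sigma_j .$$
Let $H$ be the space of complex $2\times18$ matrices. It has real dimension 72 and is a free left $M_2(\mathbb C)$-module with a basis $f_0,\dots,f_8$. Define a real linear map $\iota:\mathbb R^{11}\to H$ by
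$$\iota(\hat m_k)=f_k,\qquad \iota(\hat e_k)=\sigma_kf_0-if_k\qquad(k=1,2,3),$$
and send the other five basis elements to $f_4,\dots,f_8$. Define real subspaces $F_k\subset H$ by
$$F_k=0\quad(k<0),\qquad F_0=\operatorname{im}\iota,\qquad F_{k+1}=F_k+\sum_j\sigma_jF_k\quad(k\ge0).$$

Products of at most three Pauli matrices span $M_2(\mathbb C)$ over $\mathbb R$. Also $F_0$ generates the module $H$, since $f_0=\sigma_1\big(\iota(\hat e_1)+i\,\iota(\hat m_1)\big)$. Hence $F_3=H$, and the graded space
$$N=\bigoplus_kN^k,\qquad N^k=F_k/F_{k-2},$$
has dimension $\dim F_3+\dim F_4=144$ by telescoping.

Let $w=\sum w_\mu\theta_\mu$ act as a map $N^k\to N^{k+1}$ by left multiplication with
$$s_k(w)=w_0+(-1)^k\sum_jw_j\sigma_j .$$
The product $s_{k+1}(w)s_k(w)=-\langle w,w\rangle$ is a real scalar. It therefore preserves $F_k$, and induces the zero map from $N^k$ to $N^{k+2}=F_{k+2}/F_k$. So $N$ is a graded $\bigwedge\mathbb R^4$-module. By the definition of $F_{k+1}$, it is generated by $N^0$.

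**Lemma.** *The map $\iota$ induces an isomorphism of graded modules $E\cong N$.*

*Proof.* The map $\iota$ extends to a surjective module map $\phi:\bigwedge\mathbb R^4\otimes\mathbb R^{11}\to N$. On $N^0$, the element $e_j$ acts by $\sigma_j$, and $m_j$ acts by $-\sigma_{j+1}\sigma_{j+2}=-i\sigma_j$. Hence
$$\begin{aligned}
\phi(e_j\hat e_k-m_j\hat m_k)&=\sigma_j(\sigma_kf_0-if_k)+i\sigma_jf_k=\sigma_j\sigma_kf_0,\\
\phi(e_j\hat m_k+m_j\hat e_k)&=\sigma_jf_k-i\sigma_j(\sigma_kf_0-if_k)=-i\sigma_j\sigma_kf_0 .
\end{aligned}\tag{4}$$
For symmetric $a$ we have $\sum a_{jk}\sigma_j\sigma_k=\operatorname{tr}a$. So $\phi$ kills the elements (3) and induces a surjection $E\to N$.

It remains to show that $\dim E\le144$. Since $\theta_0^2=0$, multiplication by $\theta_0$ maps $E/\theta_0E$ onto $\theta_0E$. Thus
$$\dim E\le2\dim(E/\theta_0E).$$
Set $\theta_0=0$ in (3). This presents $E/\theta_0E$ as the quotient of the 88-dimensional space $\bigwedge\mathbb R^3\otimes\mathbb R^{11}$ by the submodule generated by the elements
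$$\sum_{j,k}m_j\,(b_{jk}\hat e_k-a_{jk}\hat m_k).$$
These span 10 dimensions in degree 2. Their products with $\theta_1$ are
$$\theta_1\theta_2\theta_3\sum_k(b_{1k}\hat e_k-a_{1k}\hat m_k).$$
These span 6 dimensions in degree 3, because the first row of a symmetric traceless matrix is arbitrary. Hence $\dim E\le2(88-10-6)=144$. $\square$

Equality must hold in this count. So $E/\theta_0E$ has dimensions $11,33,23,5,0$ in degrees $0,\dots,4$.

### The gauge of a Hermitian metric

Let $h$ be a smooth function on $M$ with values in the positive definite Hermitian $18\times18$ matrices. At each point, give $H$ the real inner product
$$(X,Y)=\operatorname{Re}\operatorname{tr}(XhY^*).$$
Left multiplication by a Hermitian $2\times2$ matrix $s$ is symmetric for this product. It is positive definite if $s$ is, since then $(X,sX)=(s^{1/2}X,s^{1/2}X)$.

Let $Q_k=F_k\cap F_{k-1}^\perp$. This is a trivial smooth bundle over $M$, since orthogonal projection identifies it with the constant space $F_k/F_{k-1}$. By the Lemma,
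$$E^k=F_k/F_{k-2}\cong Q_k\oplus Q_{k-1}.$$
Let $\mathcal G^k$ be the sections of the first summand, and set
$$B^k(X,\ Y\bmod F_{k-1})=(X,Y)\qquad(X\in Q_k,\ Y\in F_{k+1}).$$
This is well defined because $Q_k\perp F_{k-1}$. We check the axioms.

**(G2)** For $X,Y\in Q_k$ we have $B^k(X,wY)=(X,s_k(w)Y)$. The matrix $s_k(w)$ is Hermitian, with eigenvalues $w_0\pm(w_1^2+w_2^2+w_3^2)^{1/2}$. So this form is symmetric, and it is positive definite for $w\in W_+$.

**(G3)** The orthogonal complement of $Q_k$ in $Q_{k+1}\oplus Q_k$ is $Q_{k+1}$.

**(G1)** We have $\mathcal G^0=\mathcal E^0$. For $w\in W_+$, the map
$$Q_k\xrightarrow{\ w\ }E^{k+1}\to E^{k+1}/Q_{k+1}\cong Q_k$$
is positive definite by (G2), hence invertible. So $w$ is injective on $\mathcal G^k$, and $\mathcal E^{k+1}=\mathcal G^{k+1}\oplus w\mathcal G^k$.

Finally, (G1) gives $\theta_0\mathcal E=\theta_0\mathcal G$. Thus $\mathcal G\cong\mathcal E/\theta_0\mathcal E$ has the stated ranks. This proves (B). $\square$

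## 5. The contraction: proof of (C)

Let $(\mathcal G,B)$ be any gauge. By (G1), $\mathcal E^0/\mathcal G^0=0$ and $\mathcal E^{k+1}/\mathcal G^{k+1}\cong\theta_0\mathcal G^k$. By (G2) and (G3), the map $y\mapsto B^k(-,y)$ therefore identifies $\mathcal E^{k+1}/\mathcal G^{k+1}$ with the dual of $\mathcal G^k$.

Choose a basis $(u_a)$ of $\mathcal G^k$, and use the coordinates in the definition of global hyperbolicity. By (2),
$$d(fu)=\sum_\mu(\partial_\mu f)\,x(\xi^\mu)\,u+f\,du .$$
So in this basis and its dual, $K=\sum A^\mu\partial_\mu+Z$, where
$$A^\mu_{ab}=B^k\big(u_a,\,x(\xi^\mu)u_b\big),\qquad Z_{ab}=B^k(u_a,\,du_b).$$
By (G2), the $A^\mu$ are symmetric. By (G2) and global hyperbolicity, $A^0+\sum n_jA^j$ is positive definite for $|n|\le1$. Thus $K$ is symmetric hyperbolic. The theorem on the linear Cauchy problem shows that $K$ is surjective and that its kernel is parametrized by data on $\{\xi^0=0\}$.

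Now suppose $[x,x]=0$. Then $d^2=0$ by the Jacobi identity, so
$$\ker K=\{u\in\mathcal G:du\in\mathcal G\}$$
is a subcomplex. The remaining step is as in [RT14, §1]. Let $q:\mathcal E\to\mathcal E/\mathcal G$ be the projection. Let $S$ be a linear right inverse of $K$ of degree $-1$, for instance the solution operator with zero initial data. Put
$$T=Sq,\qquad \pi=1-dT-Td .$$
Then $T\mathcal E\subset\mathcal G$, $\ T\mathcal G=0$ and $qdT=q$.

It follows that $q\pi=0$, and hence $qd\pi=q\pi d=0$. So $\pi$ is a chain map into $\ker K$. On $\ker K$ both $T$ and $Td$ vanish, so $\pi$ is the identity there. Finally, $T^2=0$ and $TdT=T$, which give $T\pi=\pi T=0$.

Thus the inclusion of $\ker K$, the projection $\pi$ and the homotopy $T$ form a contraction, including the side conditions. This proves (C) and completes the proof of the Theorem. $\square$

## 6. These are exactly the gauges of Reiterer and Trubowitz

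This comparison is not used above. It shows that the shorter construction loses no gauges.

The algorithm of [RT18, §7] works with the Clifford module $(\mathrm{Cl}\otimes\mathcal D)/\mathrm{Cl}\cdot\mathcal I^2$, where $w^2=-\langle w,w\rangle$ in $\mathrm{Cl}$. This module has rank 144 over $C$. The input is an odd symmetric form $\beta$ such that $\beta(-,w-)$ is symmetric for all $w$ and positive definite for $w\in W_+$. The output in degree $k$ is the $\beta$-annihilator of the $(k-1)$-st filtration step inside the $k$-th, each step taken in its own parity, with the pairing induced by $\beta$.

Make $H\oplus H$ a Clifford module by letting $w$ act as $s_0(w)$ from the first copy to the second, and as $s_1(w)$ from the second to the first. The identities (4) hold in $H$ itself, not just modulo $F_0$. So, fibre by fibre, $\iota$ induces a surjection from their module onto $H\oplus H$. It is an isomorphism by dimension, and it carries their filtration steps to the $F_k$.

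Under this isomorphism, $\beta$ is a pairing between the two copies of $H$. The conditions on $\beta$ say that this pairing is an inner product on $H$ for which the $\sigma_j$ are symmetric. Its Gram operator relative to $\operatorname{Re}\operatorname{tr}(XY^*)$ then commutes with the $\sigma_j$, hence with all of $M_2(\mathbb C)$. It is therefore right multiplication by a matrix $h$, which is Hermitian and positive definite.

So their inputs are exactly our inner products, and their outputs are our $Q_k$ and $B^k$.
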